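\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Beyond the square root: speeds of convergence\\ for static Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tran proved by the adjoint method that vanishing viscosity approximations of static Hamilton-Jacobi equations converge at speed $\ep^{1/2}$. For his Eikonal-like equation in a planar domain we improve this to $\ep^{k/(2k-1)}$, up to a logarithmic factor and with no convexity assumption. Here $k$ is the highest order of contact of the curve $\{H=0\}$ with a line, so every real analytic Hamiltonian is covered. The exponent is optimal for even $k$. In dimension three and higher no such result holds, even for polynomial Hamiltonians. For the stationary problem in $\R^n$ we find the optimal speeds for quasiconvex and for convex Hamiltonians of power type, and we give an analytic nonconvex Hamiltonian with speed exactly $\ep^{1/2}$.

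\medskip\noindent
{\bf Keywords:} Hamilton-Jacobi equations, adjoint methods, nonconvex Hamiltonians, speed of convergence.\quad {\bf MSC:} 35F21, 35F30, 35B25.
\end{abstract}

\section{Introduction}
A Lipschitz viscosity solution $u$ of a Hamilton-Jacobi equation is the limit of the solutions $u^\ep$ obtained by adding the term $\ep\Delta u^\ep$. The classical error bound, due to Fleming \cite{F} and to Crandall and Lions \cite{CL}, is $C\ep^{1/2}$. Evans \cite{E} derived it from the adjoint of the linearized equation, and Tran \cite{T} adapted this method to static problems. These proofs make no use of the nonlinearity of the Hamiltonian $H$. Qian, Sprekeler, Tran and Yu \cite{QSTY} showed that the exponent $1/2$ cannot be raised for the Cauchy problem when $H$ is affine on an interval.

Better speeds are now known under convexity. For uniformly convex $H$, Chaintron and Daudin \cite{CD} and Cirant and Goffi \cite{CG} proved the bound $C\ep|\log\ep|$, and Wang and Zhang \cite{WZ} obtained it for the stationary problem on the torus. For the Cauchy problem with $H(p)=|p|^k$, $k>2$, the paper \cite{CG} reaches every exponent below an explicit threshold and leaves the optimal exponent open. Computations in \cite{QSTY} suggest $2/3$ for $k=4$. All of these results use bounds on second derivatives of $H$ in $x$. Without convexity, the closest work is that of Tang, Teng and Xin \cite{TTX}, who found fractional $L^1$ rates for one-dimensional conservation laws, assuming that the limit is piecewise smooth.

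For nonconvex $H$ there is no semiconcavity, and little is known about the singularities of $u$. It is natural to ask whether $\ep^{1/2}$ can still be improved as soon as $H$ has no flat pieces, for instance when $H$ is analytic. For the Eikonal-like equation of \cite{T} we show that the answer is yes in the plane and no in every higher dimension.

\medskip
{\bf Outline of this paper:} Section 2 concerns the stationary problem
\[
u+H(x,Du)=0\quad\text{in }\R^n .
\]
If $H$ is quasiconvex of order $k$ in $p$ and only Lipschitz in $x$, the speed is $\ep^{k/(2k-1)}$. If $H$ is convex of order $k>2$ and $D_xH$ is Lipschitz, the speed is $\ep^{k/(2k-2)}$. Both are optimal. The second result settles the stationary version of the question in \cite{CG}, and gives $2/3$ for $k=4$. We also show that \cite[Theorem 2.1]{T} is optimal among analytic Hamiltonians when $n\ge2$.

Section 3 contains our main result. It concerns the Eikonal-like equation
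\[
H(Du)=0\quad\text{in }U\subset\R^2,\qquad u=0\quad\text{on }\partial U,
\]
under the hypotheses of \cite{T}. If the curvature of $\{H=0\}$ vanishes to order at most $k-2$, then
\[
\|u^\ep-u\|_{L^\infty}\le C\ep^{k/(2k-1)}|\log\ep|^C .
\]
We assume no convexity of $H$ and nothing about the structure of $u$. To our knowledge it is the first improvement of $\ep^{1/2}$ in this generality. The proof views the adjoint solution as the occupation density of a diffusion, and integrates by parts on the space of its paths.

In Section 4 we show that this exponent is optimal for even $k$, and that for $n\ge3$ a polynomial Hamiltonian can have speed exactly $\ep^{1/2}$. We do not know whether the logarithm is needed, or whether the exponent is optimal for odd $k$. A hitting estimate used in Section 3 is proved in the Appendix.

Throughout, $\ep$ is small, $c$ and $C$ are positive constants independent of $\ep$, and $k'=k/(k-1)$.

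\section{Stationary problem in $\R^n$}
We compare the solutions of
\begin{align}
u+H(x,Du)&=0&&\text{in }\R^n,\label{S0}\\
u^\ep+H(x,Du^\ep)&=\ep\Delta u^\ep&&\text{in }\R^n.\label{S1}
\end{align}
Let $H\in C^2$ be bounded and uniformly continuous on $\R^n\times B_r$ for every $r$. As in \cite{T}, assume that $|D_xH|\le C(1+|p|)$ and that $H\to\infty$ as $|p|\to\infty$, uniformly in $x$. We use the standard estimates \cite[(2.3)]{T}: the functions $u^\ep\in C^2$ and $u$ are bounded, and their Lipschitz constants are less than a number $R$ independent of $\ep$. We also use the comparison principle for bounded Lipschitz viscosity sub- and supersolutions \cite{CIL}.

Let $k\ge2$. Consider the following conditions, for $x\in\R^n$, $|p|,|q|\le R$ and $t\in[0,1]$:
\begin{itemize}
\item[(Q)] $H(x,(1-t)p+tq)\le\max\{H(x,p),H(x,q)\}-c_0\,t(1-t)|p-q|^k$;
\item[(C)] $H(x,q)\ge H(x,p)+D_pH(x,p)\cdot(q-p)+c_0|q-p|^k$.
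\end{itemize}
Here $c_0>0$. The Hamiltonian $|p|^k-f(x)$ satisfies both. Condition (Q) also allows nonconvex examples such as $\log(1+|p|^k)-f(x)$. The main theorems of this section are the following.

\begin{Theorem}\label{TQ}
If {\rm(Q)} holds, then $\|u^\ep-u\|_{L^\infty}\le C\ep^{k/(2k-1)}$.
\end{Theorem}

\begin{Theorem}\label{TC}
If {\rm(C)} holds with $k>2$ and $D_xH$ is Lipschitz on $\R^n\times B_R$, then $\|u^\ep-u\|_{L^\infty}\le C\ep^{k/(2k-2)}$.
\end{Theorem}

It is classical that mollifying a subsolution of a convex equation gives an approximate subsolution, by Jensen's inequality. We let the defect in that inequality pay for the viscosity term.

\begin{Lemma}\label{LJ}
Assume {\rm(Q)}, fix $x$ and let $F=H(x,\cdot)$. Let $Y$ be a random vector in $B_R$ with mean $\bar p$.
\begin{itemize}
\item[(i)] If $F(Y)\le m$ almost surely, then $F(\bar p)\le m-c\,\|Y-\bar p\|_{L^{3/2}}^k$.
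\item[(ii)] If $Y$ takes finitely many values, then one of them, $q$, satisfies $F(q)\ge F(\bar p)+\frac{c_0}4|q-\bar p|^k$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) The sublevel sets of $F$ in $\bar B_R$ are convex, so $G=m-F(\bar p)\ge0$. For a unit vector $e$ and $y>0$, let $2\theta$ be the probability that $e\cdot(Y-\bar p)>y$. If $\theta>0$, write the law of $Y$ as $\theta\mu_1+(1-\theta)\mu_2$, where $\mu_1$ is the law conditioned on this event. The means of $\mu_1$ and $\mu_2$ lie in $\{F\le m\}$ and are at least $y$ apart. So (Q) gives $G\ge c_0\theta y^k/2$. Hence $\Pp(|Y-\bar p|>y)\le CGy^{-k}$, and integration gives $\|Y-\bar p\|_{L^{3/2}}\le CG^{1/k}$.

(ii) The open convex set $\{q\in B_R:F(q)<F(\bar p)\}$ lies in a half-space $\{e\cdot(q-\bar p)<0\}$. Some value $q$ of $Y$ has $e\cdot(q-\bar p)\ge0$. For this value,
\[
F(\bar p)\le F\big(\tfrac{\bar p+q}2\big)\le\max\{F(\bar p),F(q)\}-\tfrac{c_0}4|q-\bar p|^k.\qedhere
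\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TQ}]
\emph{Lower bound.} Let $\xi$ be a random vector with density $\eta=c_n(1-|\xi|^2)_+^4$, and note that $\int|D\eta|^3\eta^{-2}<\infty$. Put
\[
u_\delta(x)=\E\,u(x+\delta\xi),\qquad Y=Du(x+\delta\xi),\qquad \ell=\|Y-Du_\delta(x)\|_{L^{3/2}} .
\]
Equation \eqref{S0} holds almost everywhere, so $H(x,Y)\le-u_\delta(x)+C\delta$. Also $\Delta u_\delta=-\delta^{-1}\int(Y-Du_\delta)\cdot D\eta\,d\xi$, so $|\Delta u_\delta|\le C\ell/\delta$ by H\"older's inequality. Lemma \ref{LJ}(i) gives
\[
u_\delta+H(x,Du_\delta)-\ep\Delta u_\delta\le C\delta-c\ell^k+C\ep\ell/\delta\le C\delta+C(\ep/\delta)^{k'} .
\]
With $\delta=\ep^{k/(2k-1)}$, comparison yields $u\le u_\delta+C\delta\le u^\ep+C\ep^{k/(2k-1)}$.

\emph{Upper bound.} We use an envelope, in the spirit of Alvarez, Lasry and Lions \cite{ALL}. Let $w-|\cdot|^2/2\delta$ be the concave envelope of $u^\ep-|\cdot|^2/2\delta$, so that $u^\ep\le w\le\sup u^\ep$. Let $p\in D^+w(x)$. Since $u^\ep$ is bounded, $x$ is a convex combination $\sum\theta_ix_i$ of finitely many points at which equality holds in
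\[
u^\ep(y)\le w(x)+p\cdot(y-x)+|y-x|^2/2\delta\qquad(y\in\R^n).
\]
Thus $p_i:=Du^\ep(x_i)=p+(x_i-x)/\delta$ and $\Delta u^\ep(x_i)\le n/\delta$. In particular $p=\sum\theta_ip_i\in B_R$. Equation \eqref{S1} at $x_i$ gives
\[
w(x)+H(x,p_i)\le n\ep/\delta+C\delta|p_i-p| .
\]
Choosing $i$ by Lemma \ref{LJ}(ii), we obtain $w(x)+H(x,p)\le n\ep/\delta+C\delta^{k'}$. With $\delta=\ep^{(k-1)/(2k-1)}$, comparison yields $u^\ep\le w\le u+C\ep^{k/(2k-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Let $(v,\alpha)$ and $(\tilde v,\beta)$ be the pairs $(u,0)$ and $(u^\ep,\ep)$, in either order. Let $\xi$ be a standard Gaussian vector, and put $v_\delta(x)=\E\,v(x+\delta\xi)$, $Y=Dv(x+\delta\xi)$ and $\ell=\|Y-Dv_\delta(x)\|_{L^2}$. Then
\[
\partial_\delta v_\delta=\delta\Delta v_\delta=\E[\xi\cdot(Y-Dv_\delta)],\qquad|\partial_\delta v_\delta|\le\sqrt n\,\ell .
\]
Expanding in $x$, and using $\E\xi=0$ and (C), we get
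\[
\E H(x+\delta\xi,Y)\ge H(x,Dv_\delta)+c_0\ell^k-C\delta\ell-C\delta^2 .
\]
The left side equals $\alpha\Delta v_\delta-v_\delta$. Hence, for $\delta\le\ep^{1/2}$,
\begin{equation}\label{mol}
\frac{\ep}{2\delta}|\partial_\delta v_\delta|+v_\delta+H(x,Dv_\delta)-\beta\Delta v_\delta\le-c_0\ell^k+C\frac\ep\delta\ell+C\delta^2\le C_0\Big(\frac\ep\delta\Big)^{k'} .
\end{equation}
We now shrink $\delta$ along an artificial time. For $0\le t\le1-\ep$ let
\[
\delta(t)=\sqrt{\ep(1-t)},\qquad V(x,t)=v_{\delta(t)}(x)-C_0\ep^{k'/2}\Big(1+\int_0^t(1-s)^{-k'/2}ds\Big).
\]
Inequality \eqref{mol} with $\delta=\ep^{1/2}$ and comparison give $V(\cdot,0)\le\tilde v$. Since $|\delta'|=\ep/2\delta$, inequality \eqref{mol} also gives $V_t+V+H(x,DV)\le\beta\Delta V$. The function $\tilde v$ is a stationary solution of this equation, so $V(\cdot,1-\ep)\le\tilde v$. Finally $\delta(1-\ep)=\ep$ and $k'<2$, so $v\le\tilde v+C\ep^{k'/2}$.
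\end{proof}

For $k=2$ the same proof recovers the known bound $C\ep|\log\ep|$. We turn to optimality.

\begin{Theorem}\label{TE}
{\rm(i)} If $H=|p|^k-f(x_1)$ with $f(t)=(\sin^2t+e^{-t^2})^{1/2}$, then $\|u^\ep-u\|_{L^\infty}\ge c\ep^{k/(2k-1)}$.

{\rm(ii)} For $k>2$ there is $f\in C_c^2(\R^n)$, smooth if $k$ is an even integer, such that $H=|p|^k-f(x)$ gives $\|u^\ep-u\|_{L^\infty}\ge c\ep^{k/(2k-2)}$.

{\rm(iii)} If $n\ge2$, $K$ is large and
\[
H(x,p)=(|p|^2-1)^2-\frac{4x\cdot p+K|x|^2}{1+|x|^2},
\]
then $u^\ep(0)-u(0)\ge2\ep^{1/2}$.
\end{Theorem}
\begin{proof}
(i) The function $f$ is smooth and Lipschitz. Take $\Psi\in C_c^\infty(\R)$ equal to $t^2/2$ on $[-1,1]$, and let $K$ bound $|\Psi|$, $|\Psi'|$ and $|\Psi''|$. Define $d,m,\delta$ by
\[
m=(Kd)^k,\qquad\delta=6(K+1)m,\qquad\ep=3m\delta/d ,
\]
so that $m=c\ep^{k/(2k-1)}$. Let $\psi=m+\delta d\sum_{j\in\mathbb Z}\Psi((x_1-j\pi)/\delta)$. Then $\psi+|D\psi|^k\le3m$. If $x_1$ is within $\delta$ of $\pi\mathbb Z$, then $\ep\Delta\psi=3m$. Elsewhere $\ep\Delta\psi\ge-3Km$ and $f\ge\delta/2=3(K+1)m$. So $\psi$ is a subsolution of \eqref{S1}, and $u^\ep\ge m$ where $x_1=j\pi$. On the other hand $u\le f$, and $f(j\pi)\to0$.

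(ii) Let $u$ be compactly supported, smooth away from $0$, and equal to $-a|x|^{k'}$ in $B_1$, where $(ak')^k=a>0$. Put $f=u+|Du|^k$, which vanishes in $B_1$. The functions $\ep^{-k'/2}u^\ep(\ep^{1/2}y)$ solve $V+|DV|^k=\Delta V$ for $|y|<\ep^{-1/2}$. If the claim failed, a subsequence would converge locally uniformly to $-a|y|^{k'}$. By stability this function would solve the same equation, and so be harmonic away from $0$. This is false.

(iii) Let $\phi$ be compactly supported, smooth away from $0$, and equal to $|x|$ in $B_1$. Put $\psi=\phi+2\ep^{1/2}$. For $0<|x|<1$,
\[
\psi+H(x,D\psi)-\ep\Delta\psi\le2\ep^{1/2}-|x|-\ep/|x|\le0 .
\]
The left side is also negative for $|x|\ge1$ if $K$ is large, and no smooth function touches $\psi$ from above at $0$. So $u^\ep\ge\psi$. Equation \eqref{S0} gives $u(x)\le C|x|$, hence $u(0)\le0$.
\end{proof}

\section{Eikonal-like equation in a planar domain}
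Let $U\subset\R^n$ be a bounded domain with smooth boundary. We compare the solutions of
\begin{align}
H(Du)&=0\quad\text{in }U,&u&=0\quad\text{on }\partial U,\label{E0}\\
H(Du^\ep)&=\ep\Delta u^\ep\quad\text{in }U,&u^\ep&=0\quad\text{on }\partial U,\label{E1}
\end{align}
under the hypotheses of \cite{T}:
\begin{itemize}
\item[(H1)] $H$ is smooth and $H(0)<0$;
\item[(H2)] $H(p)/|p|\to\infty$ as $|p|\to\infty$;
\item[(H3)] $DH(p)\cdot p-\gamma H(p)\ge\delta$ on $\R^n$, for some $\gamma,\delta>0$.
\end{itemize}
We quote the following from \cite[Section 3]{T}. Problem \eqref{E1} has a unique smooth solution, $|Du^\ep|\le R$, and $u^\ep$ converges uniformly to the unique viscosity solution $u$ of \eqref{E0}. For $x_0\in U$, the solution $\sigma^\ep\ge0$ of
\[
-\operatorname{div}(DH(Du^\ep)\sigma^\ep)=\ep\Delta\sigma^\ep+\delta_{x_0}\quad\text{in }U,\qquad\sigma^\ep=0\quad\text{on }\partial U
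\]
satisfies, with $C$ independent of $x_0$,
\begin{equation}\label{Tran}
\int_U\sigma^\ep\,dx\le C,\qquad\partial_\ep u^\ep(x_0)=\int_U\Delta u^\ep\,\sigma^\ep\,dx .
\end{equation}

In the rest of this section $n=2$. By (H1)--(H3), $\Sigma=\{H=0\}$ is a smooth closed curve on which $DH\ne0$. It need not be convex.

\begin{Definition}
Let $k\ge3$ be an integer. We say that $\Sigma$ has \emph{type $k$} if its curvature vanishes to order at most $k-2$ at every point.
\end{Definition}

If $H$ is real analytic, then $\Sigma$ has type $k$ for some $k$. Our main theorem is the following.

\begin{Theorem}\label{TM}
Let $n=2$ and assume {\rm(H1)--(H3)}. If $\Sigma$ has type $k$, then
\[
\|u^\ep-u\|_{L^\infty}\le C\ep^{k/(2k-1)}|\log\ep|^C .
\]
If we only assume that the zeros of the curvature of $\Sigma$ form a set of length zero, then $\|u^\ep-u\|_{L^\infty}=o(\ep^{1/2})$.
\end{Theorem}

Put $T=1/\ep$ and $L=\log T$. We write $f\lesssim g$ for $f\le CL^Cg$.

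\medskip\noindent
{\bf Adjoint method:} The function $v(y)=Tu^\ep(y/T)$ solves $\Delta v=H(Dv)$ in $\Omega=TU$. With $\mathcal L=\Delta-DH(Dv)\cdot D$ we have $\mathcal L(Dv)=0$. Let $X$ be the diffusion with generator $\mathcal L$, driven by a Brownian motion $W$, and let $\zeta$ be its exit time from $\Omega$. Put
\[
P_s=Dv(X_s),\qquad A_s=D^2v(X_s).
\]
Then $P$ is a bounded martingale up to time $\zeta$, with $dP=\sqrt2A\,dW$. If $X_0=Tx_0$, then $\int_Uf\sigma^\ep dx=\ep\,\E\int_0^\zeta f(\ep X_s)\,ds$. So \eqref{Tran} becomes
\begin{equation}\label{rep}
\E\zeta\le CT,\qquad\partial_\ep u^\ep(x_0)=\E\int_0^\zeta H(P_s)\,ds,\qquad\text{where }H(P_s)=\operatorname{tr}A_s .
\end{equation}

The first lemma localizes the Hessian estimate of \cite{E,T} in the gradient variable. A related localization is used in \cite{CG}.

\begin{Lemma}\label{Locc}
For an open set $I\subset\R$ and $i=1,2$, we have $\E\int_0^\zeta|Ae_i|^2\one_I(P^i)\,ds\le C|I|$. In particular, for every disc $B(p,r)$,
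\begin{equation}\label{occ}
\E\int_0^\zeta|A|^2\one_{\{P\in B(p,r)\}}\,ds\le Cr,\qquad\text{and}\qquad\E\int_0^\zeta|A|^2ds\le C .
\end{equation}
\end{Lemma}
\begin{proof}
Apply It\^o's formula to $\phi(P^i)$, where $\phi\in C^2$, $0\le\phi''\le\one_I$ and $|\phi'|\le|I|$. Then let $\phi''$ increase to $\one_I$.
\end{proof}

Now \eqref{rep} and the Cauchy-Schwarz inequality give the bound $|\partial_\ep u^\ep|\le CT^{1/2}$ of \cite{T}. This is wasteful unless $P$ diffuses steadily along $\Sigma$. We will show that curvature prevents that.

Fix $p_*\in\Sigma$, and rotate coordinates so that $DH(p_*)$ is a positive multiple of $e_2$. For small $p$,
\[
H(p_*+p)=m(p)J(p),\qquad J(p)=p_2+g(p_1),\qquad g(0)=g'(0)=0,
\]
where $m\ge c$ and $g$ are smooth, uniformly in $p_*$. The curvature of $\Sigma$ at $p_*$ is $\kappa=|g''(0)|$. We call the pair $(p_*,r)$ \emph{admissible} if
\[
0<r\le L^{-10},\qquad\kappa>0,\qquad|g'''|\le\kappa/2r\ \text{ on }[-r,r].
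\]
Then $\kappa/2\le|g''|\le2\kappa$ and $|g'|\le2\kappa r$ on $[-r,r]$. Put
\[
z=Dv-p_*,\qquad G=\{y\in\Omega:|z(y)|<r\},
\]
and let $S$ be the exit time of $X$ from $G$. The key lemma of this section is the following.

\begin{Lemma}\label{Lkey}
If $(p_*,r)$ is admissible, $y\in G$ and $1\le\tau\le T$, then
\[
\E_y\int_0^S|A|\,ds\lesssim\frac{\E_yS}{\kappa\tau}+r\sqrt\tau .
\]
\end{Lemma}

Put $w=(\kappa rL^2)^{-1}$, so that $w\ge cL^8$. Since $\E_y\int_0^S|A|^2ds\le Cr^2$, the left side above is at most $Cr(\E_yS)^{1/2}\le Cr\sqrt\tau+Cr\tau^{-1/2}\E_yS$. This proves the lemma when $\tau\le Lw^2$, because then $\kappa r\sqrt\tau\le1$. Until the lemma is proved, we therefore assume
\begin{equation}\label{range}
Lw^2\le\tau\le T .
\end{equation}

\noindent
{\bf Change of time:} On $\bar G$ let $a=(2/H_{p_2}(Dv))^{1/2}$ and $b=H_{p_1}(Dv)/H_{p_2}(Dv)$. Extend $a>0$ and $b$ to smooth functions on $\R^2$ that are constant outside a compact set. The diffusion
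\begin{equation}\label{SDE}
dX=-(b(X),1)\,ds+a(X)\,dW
\end{equation}
has generator $\mathcal L/H_{p_2}(Dv)$ in $G$. Up to its exit time, it is the original diffusion run with a clock whose rate lies between two constants. So in Lemma \ref{Lkey} and the next three lemmas we may, and do, take $X$ to be \eqref{SDE}. On $\bar G$ we have
\begin{equation}\label{b}
b=g'(z_1)+\mu(z)J(z),\qquad|J(z)|\le C|D^2v|,\qquad|Da|\le C|D^2v|,
\end{equation}
where $\mu=(m_{p_1}-g'm_{p_2})/(m+m_{p_2}J)$ is smooth, uniformly in $p_*$.

Put $Z_s=z(X_{s\wedge S})$ and $Q_s=\int_0^{s\wedge S}|A|^2$. Then $dZ=aA\,dW$ before $S$, and $\E_yQ_\infty\le Cr^2$ for all $y\in G$. By the Markov property (Khasminskii's lemma),
\begin{equation}\label{Kh}
\E_y\exp(cr^{-2}Q_\infty)\le2 .
\end{equation}
We call an event \emph{overwhelming} if its complement has probability at most $Ce^{-cL^2}$. By \eqref{Kh}, the event $\{Q_\infty\le L^{-2}\}$ is overwhelming.

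Finally, let $\rho(y)$ be the distance from $y$ to $\R^2\setminus G$ in the norm
\[
\|y\|=\big((y_1/w)^2+(y_2/w^2)^2\big)^{1/2}.
\]
Away from $\partial G$, the gradient is very close to $\Sigma$.

\begin{Lemma}\label{Lint}
If $\rho(y)\ge1$, then $|J(z(y))|\le1/w$.
\end{Lemma}
\begin{proof}
On the ellipse $\|x-y\|\le1$, which lies in $\bar G$, consider
\[
\Xi(x)=L^3\frac rw\,e^{L\|x-y\|^2},\qquad\Theta=\pm z_2+\frac{|z|^2}{rw}-\Xi .
\]
On its boundary $\Xi=L^3rT/w>2r$, so $\Theta<0$. Suppose $\Theta$ has a positive interior maximum. At that point $|z_2|\ge\Xi-r/w$. Since $|g(z_1)|\le\kappa r^2\le r/w$, we get $|J|\ge\Xi/2\ge L^3r/2w$. Also $|H_{p_1}(Dv)|\le C(w^{-1}+|J|)$ by \eqref{b}. Therefore
\[
|\mathcal L\Xi|\le C\,\Xi\Big(\frac{L^2}{w^2}+\frac{L|J|}w\Big)\le C\big(L^{-1}+Lr\big)\frac{J^2}{rw}.
\]
But $\mathcal Lz_2=0$ and $\mathcal L|z|^2=2|D^2v|^2\ge cJ^2$. So $\mathcal L\Theta>0$ at the maximum, a contradiction. Thus $|z_2(y)|\le L^3r/w$, and $|J(z(y))|\le2L^3r/w\le1/w$.
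\end{proof}

The next lemma says that the path cannot come near $\partial G$ many times without leaving $G$. Its proof uses the topology of the plane and is given in the Appendix.

\begin{Lemma}\label{Lhit}
Let $\ell=Lw^2$ and $X_0\in G$. The expected number of integers $j\ge0$ such that $\rho(X_s)\le2$ for some $s\in[j\ell,(j+1)\ell]$ with $s\le S$ is at most $CL^2$.
\end{Lemma}

We use two standard facts about a continuous martingale $M$; see \cite{RY}. Write $M^*=\sup_{s\le\tau}|M_s|$. First, $\E(M-M_0)^*$ and $\E\langle M\rangle_\tau^{1/2}$ are comparable (Davis's inequality). Second, if $|M|\le C$, then integrating Doob's inequality $\Pp(M^*>\lambda)\le\E|M_\tau|/\lambda$ gives
\begin{equation}\label{Doob}
\E M^*\le CL\,\E|M_\tau|+T^{-1}.
\end{equation}

We also use Bismut's integration by parts formula (\cite{B}; see also \cite[Sections 1.3 and 2.2]{N}). Let $\varphi$ be an adapted scalar process with $\E\int_0^\tau\varphi^2ds<\infty$, and let $\eta$ solve the linearization of \eqref{SDE},
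\[
d\eta=(a\varphi-Db\cdot\eta)\,e_1\,ds+(Da\cdot\eta)\,dW,\qquad\eta_0=0 .
\]
If $\Phi$ is a bounded $C^1$ function of $X_{s_1},\dots,X_{s_m}$ with bounded gradient, and all $s_i\le\tau$, then
\begin{equation}\label{Bis}
\E\sum_iD_i\Phi\cdot\eta_{s_i}=\E\Big[\Phi\int_0^\tau\varphi\,dW^1\Big].
\end{equation}

\begin{Lemma}\label{Lwin}
For $y\in G$ let $V=\E_yQ_{2\tau}$ and $\Pi=\Pp_y(\min_{s\le2\tau}\rho(X_s)\le2)$. Then
\[
\E_y\int_{\tau/4}^{3\tau/4}|A|\one_{\{s<S\}}\,ds\lesssim\frac1\kappa+\frac{\sqrt\tau}rV+r\sqrt\tau\,\Pi .
\]
\end{Lemma}
\begin{proof}
Let $S_1\le S$ be the first time at which $\rho(X)\le1$. By the strong Markov property and the Cauchy-Schwarz inequality, times after $S_1$ contribute at most $Cr\sqrt\tau\,\Pi$. So we assume $\rho(y)>1$, stop $Z$ and $Q$ at $S_1$, and set $A=0$ after $S_1$. The path $X$ is not stopped. Put
\[
Y=Z-Z_0,\qquad\kappa_0=g''(Z_0^1),\qquad\nu=(g'(Z_0^1),1),\qquad\mathcal E=\tau^{-1/2}+\frac\kappa rV+\kappa r\Pi .
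\]
We will use repeatedly that
\[
\E\sup_{s\le2\tau}|Y_s|^2\le CV,\qquad\frac1\tau\,\E\int_0^{2\tau}|A|\,ds\le C\tau^{-1/2},\qquad\frac\Pi w+\frac1T\lesssim\mathcal E .
\]

\emph{Step 1: the normal component.} The martingale $N=J(Z_0)+\nu\cdot Y$ satisfies $dN=aA\nu\cdot dW$ and $|N-J(Z)|\le\kappa|Y|^2$. Before $S_1$ we have $|J(Z)|\le C|A|$. From $S_1$ on we have $|J(Z)|\le1/w$, by Lemma \ref{Lint}. Hence
\[
\E|N_\tau|\le\frac1\tau\int_\tau^{2\tau}\E|N_s|\,ds\le C\kappa V+C\tau^{-1/2}+\frac\Pi w .
\]
By \eqref{Doob} and Davis's inequality,
\begin{equation}\label{normal}
\E N^*+\E\Big(\int_0^\tau|A\nu|^2ds\Big)^{1/2}\lesssim\mathcal E .
\end{equation}

\emph{Step 2: the tangential component bends the path.} Let $h(s)=1-|2s/\tau-1|$ on $[0,\tau]$, and put
\[
M_s=\kappa_0\int_0^sh\,dY^1,\qquad\xi=\int_0^\tau\dot h\,dX^1=\frac2\tau\big(2X^1_{\tau/2}-X^1_0-X^1_\tau\big),\qquad\mathcal S=\E\Big(\int_0^\tau h^2|Ae_1|^2ds\Big)^{1/2}.
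\]
Integration by parts gives $|M|\le C\kappa r$ and $M_\tau=-\kappa_0\int_0^\tau\dot h\,Y^1ds$. Before $S_1$, \eqref{b} gives
\[
b=g'(Z_0^1)+\kappa_0Y^1+O\Big(\frac\kappa r|Y|^2+|A|\Big).
\]
Insert this in \eqref{SDE}. Since $\int\dot h=0$ and $|\dot h|=2/\tau$, we obtain
\begin{equation}\label{xi}
\E\big[|\xi-M_\tau|\one_{\{S_1>\tau\}}\big]\le C\mathcal E .
\end{equation}

\emph{Step 3: shifting the path sideways.} Let $\eta=he_1+\theta$, where the $\R^2$-valued process $\theta$ solves $d\theta=(Da\cdot\eta)\,dW$ and $\theta_0=0$. Then \eqref{Bis} holds with $\varphi=a^{-1}(\dot h+Db\cdot\eta)$. Put $I_s=\int_0^s\varphi\,dW^1$. We claim that
\begin{equation}\label{weight}
\E\big|a(y)^2I_{\tau\wedge S_1}-M_\tau\big|\le CL^C\mathcal E+C\kappa^2r\,\mathcal S .
\end{equation}

Let $\bar\theta=\sup_{s\le\tau\wedge S_1}|\theta_s|$. By It\^o's formula and \eqref{b}, $e^{-CQ}(1+|\theta|^2)^4$ is a supermartingale up to $S_1$. Together with \eqref{Kh}, the Cauchy-Schwarz inequality and Doob's inequality, this gives $\E\bar\theta^4\le C$. Before $S_1$, and until $|\theta|$ reaches $1$, the quadratic variation of $\theta$ is at most $CQ$. By the exponential martingale inequality, the event $\mathcal O=\{\bar\theta<1,\ Q_\infty\le L^{-2}\}$ is therefore overwhelming. Moreover $\E[\bar\theta^2\one_{\mathcal O}]\le CV$.

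Differentiating \eqref{b}, we find that before $S_1$
\begin{align*}
Db&=g''(Z^1)Ae_1+\mu(Z)\,A\,DJ(Z)+J(Z)\,A\,D\mu(Z)\\
&=\kappa_0Ae_1+O\Big(|A\nu|+\Big(\frac\kappa r|Y|+|N|\Big)|A|\Big).
\end{align*}
We also have $dM=\kappa_0ha\,(A_{11}dW^1+A_{12}dW^2)$, $|a-a(y)|\le C|Y|$, and $|A_{12}|\le|A\nu|+2\kappa r|A_{11}|$. So $a(y)^2I_{\tau\wedge S_1}-M_\tau$ is a stochastic integral whose integrand is bounded by $C\mathcal R+C\kappa^2r\,h|Ae_1|$, where
\[
\mathcal R=\frac1\tau+(1+|\theta|)\Big(|A\nu|+\Big(\frac\kappa r|Y|+|N|\Big)|A|\Big)+\kappa|\theta||A| .
\]
On $\mathcal O$,
\[
\|\mathcal R\|_{L^2(0,\tau)}\le C\Big(\tau^{-1/2}+\|A\nu\|_{L^2(0,\tau)}+N^*+\Big(\frac\kappa rY^*+\kappa\bar\theta\Big)Q_\tau^{1/2}\Big).
\]
By \eqref{normal} and the Cauchy-Schwarz inequality, the expectation of this over $\mathcal O$ is $\lesssim\mathcal E$. Off $\mathcal O$ we use the bound $C(1+\bar\theta)(1+Q_\tau^{1/2})$. It has bounded second moment, so it contributes at most $T^{-1}$. Davis's inequality now gives \eqref{weight}.

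\emph{Step 4: conclusion.} Let $\psi:\R\to[0,1]$ be smooth, equal to $0$ below $3/2$ and to $1$ above $7/4$. Put
\[
\Psi=\psi\big(\min_{s\le\tau}\rho(X_s)\big),\qquad\Phi=\Psi\tanh(\sqrt\tau\,\xi).
\]
Note that $\Psi=0$ unless $S_1>\tau$. The function $\rho$ is $1/w$-Lipschitz, and $\xi$ is an $8/\tau$-Lipschitz function of the path in the uniform norm. Apply \eqref{Bis} with the minimum taken over a finite grid and mollified, and then refine the grid. Dominated convergence gives
\begin{equation}\label{small}
|\E[\Phi I_\tau]|\le C\,\E\Big[(1+\bar\theta)\Big(\tau^{-1/2}+\frac1w\one_{\{\min_{s\le\tau}\rho(X_s)\le2\}}\Big)\Big]\lesssim\mathcal E .
\end{equation}
In the last inequality we again split according to $\mathcal O$.

We have $\E[(1-\Psi)|M_\tau|]\le C\kappa r\Pi$ and $|\xi|\le\xi\tanh(\sqrt\tau\xi)+\tau^{-1/2}$. Using \eqref{xi} twice, and then \eqref{weight} and \eqref{small}, we get
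\[
\E|M_\tau|\le\E[\Psi|\xi|]+C\mathcal E\le\E[\Phi M_\tau]+C\mathcal E\le CL^C\mathcal E+C\kappa^2r\,\mathcal S .
\]
On the other hand, Davis's inequality and \eqref{Doob} give $\kappa\mathcal S\le CL\,\E|M_\tau|+C/T$. Since $L\kappa r$ is small, the term containing $\mathcal S$ can be absorbed, and $\kappa\mathcal S\lesssim\mathcal E$.

Finally $|A|\le C(|Ae_1|+|A\nu|)$, and $h\ge1/2$ on $[\tau/4,3\tau/4]$. With \eqref{normal}, the Cauchy-Schwarz inequality in $s$ gives $\E\int_{\tau/4}^{3\tau/4}|A|\,ds\lesssim\sqrt\tau\,\mathcal E/\kappa$. This is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lkey}]
The interval $[0,\tau/4]$ contributes at most $Cr\sqrt\tau$. For the rest, apply Lemma \ref{Lwin} at each time $j\tau/2<S$, by the Markov property, and sum over $j\ge0$.

The expected number of such $j$ is at most $1+2\E_yS/\tau$. The terms $V$ sum in expectation to at most $4\E_yQ_\infty\le Cr^2$. The terms $\Pi$ sum in expectation to at most $CL^2$, by Lemma \ref{Lhit}. Indeed $\rho(X_S)=0$, so only times $s\le S$ matter, and an interval of length $\ell\le\tau$ meets at most seven of the intervals $[j\tau/2,j\tau/2+2\tau]$. Thus
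\[
\E_y\int_0^S|A|\,ds\lesssim\frac1\kappa+\frac{\E_yS}{\kappa\tau}+r\sqrt\tau .
\]
By \eqref{range}, $1/\kappa=L^2rw\lesssim r\sqrt\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}]
We return to the diffusion in \eqref{rep}. Let $(p_*,r)$ be admissible. Consider the successive excursions that begin when $P\in\bar B(p_*,r/2)$ and end when $X$ leaves $G$. During each of them, except possibly the last, $P$ moves by at least $r/2$. By It\^o's isometry and \eqref{occ}, their expected number is at most $C/r$. Their total duration is at most $\zeta$. So Lemma \ref{Lkey} and the strong Markov property give
\begin{equation}\label{disc}
\E\int_0^\zeta|A|\one_{\{P\in B(p_*,r/2)\}}\,ds\lesssim\frac T{\kappa\tau}+\sqrt\tau\qquad(1\le\tau\le T).
\end{equation}

Let $\Sigma_0$ be the set of zeros of the curvature, and suppose that $\Sigma$ has type $k$. Then $\Sigma_0$ is finite. Put $d(p)=\min\{1,\operatorname{dist}(p,\Sigma_0)\}$ and $d_0=T^{-1/(2k-1)}$. Near a zero of order $j\le k-2$, the curvature is comparable to $d^j$ and its derivative is $O(d^{j-1})$. Hence, for $p\in\Sigma\setminus\Sigma_0$, we have $\kappa\ge c\,d(p)^{k-2}$ and the pair $(p,L^{-10}d(p))$ is admissible.

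Choose at most $CL^{11}$ points $p_j\in\Sigma$ with $d(p_j)\ge d_0$ such that the discs $B(p_j,r_j/4)$, with $r_j=L^{-10}d(p_j)$, cover $\{p\in\Sigma:d(p)\ge d_0\}$. We split $\E\int_0^\zeta|H(P)|\,ds$ according to the position of $P$.
\begin{itemize}
\item[(i)] $P$ is within $2d_0$ of $\Sigma_0$. By \eqref{occ} and the Cauchy-Schwarz inequality, the contribution is at most $C(Td_0)^{1/2}=Cd_0^{1-k}$.
\item[(ii)] $P$ lies in some $B(p_j,r_j/2)$. By \eqref{disc} with $\tau=Td_0=d_0^{2-2k}$, the contribution is $\lesssim d_0^{1-k}$.
\item[(iii)] Otherwise $\operatorname{dist}(P,\Sigma)\ge L^{-10}d_0/4$. Then $|H(P)|\lesssim H(P)^2/d_0\le2|A|^2/d_0$, and the contribution is $\lesssim1/d_0$.
\end{itemize}
By \eqref{rep}, $|\partial_\ep u^\ep|\lesssim d_0^{1-k}=\ep^{-(k-1)/(2k-1)}$. Integration in $\ep$ proves the first statement.

Now suppose only that $\Sigma_0$ has length zero, and fix $\lambda>0$. Choose open sets $I_1,I_2\subset\R$ of measure less than $\lambda$ with $\Sigma_0\subset I_1\times I_2$. By Lemma \ref{Locc}, the times when $P\in I_1\times I_2$ contribute at most $C(\lambda T)^{1/2}$. Remove from $\Sigma$ a neighbourhood of $\Sigma_0$ whose closure lies in $I_1\times I_2$. On the remainder $\kappa$ is bounded below, so $r=L^{-10}$ is admissible. Arguing as in (ii) and (iii) with $\tau=T^{2/3}$, the other times contribute at most $C_\lambda L^CT^{1/3}$. Since $\lambda$ is arbitrary, $\|\partial_\ep u^\ep\|_{L^\infty}=o(\ep^{-1/2})$.
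\end{proof}

\section{Eikonal-like equation - Optimality of the speed of convergence}
The main theorem of this section shows that neither the exponent nor the dimension in Theorem \ref{TM} can be improved in general.

\begin{Theorem}\label{TS}
In each of the following cases there are a polynomial $H$ satisfying {\rm(H1)--(H3)} and a smooth bounded domain $U\subset\R^n$ with the stated property.
\begin{itemize}
\item[(i)] $n=2$ and $k\ge2$ is even: $\Sigma$ has type $\max\{k,3\}$, and $\|u^\ep-u\|_{L^\infty}\ge c\ep^{k/(2k-1)}$.
\item[(ii)] $n\ge3$: $\|u^\ep-u\|_{L^\infty}\ge c\ep^{1/2}$.
\end{itemize}
\end{Theorem}

In case (ii) the set $\{H=0\}$ is compact and algebraic, so it contains no segment.

\begin{proof}
\emph{The Hamiltonian.} Write points as $(x,y)$ and gradients as $(p,q)$, both in $\R^{n-1}\times\R$. For small $\lambda>0$ let
\[
H(p,q)=q^2-1+\lambda h(|p|),\qquad
h(s)=\begin{cases}(s^2-1)s^k&\text{in case (i)},\\(s^2-1)(s^2-\frac14)^2&\text{in case (ii)}.\end{cases}
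\]
Then $h\le0$ on $[0,1]$, $h(1)=0$, and $h',h''>0$ on $[1,\infty)$. Conditions (H1) and (H2) are clear. Condition (H3) holds with $\gamma=1$, since $sh'-h$ is bounded below.

In case (i), the curvature of $\Sigma$ is a nonvanishing multiple of $2(1-\lambda h)h''+\lambda h'^2$. On $\Sigma$ this is positive where $|p|\ge1$. For $|p|\le1$ it equals
\[
2p^{k-2}\big[(k+2)(k+1)p^2-k(k-1)+O(\lambda)\big],
\]
with the error measured in $C^1$. So $\Sigma$ has type $\max\{k,3\}$.

\emph{The domain.} On $[1,2]$ the function $q(s)=(1-\lambda h(s))^{1/2}$ satisfies $q\ge1/2$, $q'<0$ and $q''<0$. Fix $y_1\ge1$ with $q'(1)(y_1+2)+4\le0$, and put $y_2=2y_1+10$. Let $U$ be a smooth bounded domain with
\[
\{|x|<y<y_2\}\subset U\subset\{|x|<y\}\cup B_1 .
\]

\emph{A lower bound for $u$.} The concave function $\underline u=\min\{y-|x|,y_2-y\}$ is nonpositive on $\partial U$, and its gradient satisfies $|p|,|q|\le1$. Mollify it and multiply by $\theta\in(0,1)$. The result lies below $\theta\underline u$ and satisfies $H\le\theta^2-1$, so it is a subsolution of \eqref{E1} for small $\ep$. It follows that $u\ge\underline u$. In particular
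\begin{equation}\label{low}
u(0,y)\ge y\qquad\text{for }y_1\le y\le y_1+\pi .
\end{equation}

\emph{An upper bound for $u^\ep$.} For a unit vector $\omega\in\R^{n-1}$ let
\[
\bar u(x,y)=\max_{1\le s\le2}\big\{q(s)(y+2)-2-s\,\omega\cdot x+4(s-1)\big\}.
\]
On $\bar U$ the expression in braces is uniformly concave in $s$. So $\bar u$ is $C^{1,1}$, uniformly in $\omega$, and $H(D\bar u)=0$. Taking $s=1$ in the cone and $s=2$ in $B_1$, we see that $\bar u\ge0$ on $\bar U$. Since $q\ge1/2$, the function $\bar u+C\ep(y+2)$ is a strict supersolution of \eqref{E1} for large $C$. If $y\ge y_1$ and $\omega\cdot x=|x|$, the maximum is attained at $s=1$. Hence
\begin{equation}\label{up}
u^\ep\le y-|x|+C_1\ep\qquad\text{in }U\cap\{y\ge y_1\}.
\end{equation}

\emph{A barrier near the axis.} Consider the tube $\{|x|\le\delta,\ y_1\le y\le y_1+\pi\}$. In case (i), define $d$ by $\ep=2^kd^{2k-1}$, let $\delta=d^k$, and put
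\[
\Psi=y+C_1\ep+\delta d\,(1-x^2/\delta^2)-\delta\sin(y-y_1).
\]
Since $h(s)\ge-s^k$, we have $H(D\Psi)\ge-2\delta-2^k\delta$. Also $-\ep\Delta\Psi\ge2\ep d/\delta-\delta=(2^{k+1}-1)\delta$.

In case (ii), let $\delta=\ep^{1/2}$ and put
\[
\Psi=y+C_1\ep-\frac{|x|}2-\frac\delta8\sin(y-y_1).
\]
For $x\ne0$ we have $H(D\Psi)\ge-\delta/4$, because $h(1/2)=0$. Also $-\ep\Delta\Psi\ge\frac{(n-2)\ep}{2|x|}-\frac\delta8\ge\frac{3\delta}8$. The kink of $\Psi$ prevents $u^\ep-\Psi$ from having a local maximum on $\{x=0\}$.

In both cases $\Psi$ is a strict supersolution in the tube, and $\Psi\ge u^\ep$ on its boundary by \eqref{up}. So $u^\ep\le\Psi$ in the tube. At the point $(0,y_1+\pi/2)$, this and \eqref{low} give $u-u^\ep\ge c\delta$.
\end{proof}

\begin{Remark}
For odd $k$, Theorems \ref{TM} and \ref{TS} place the best exponent for curves of type $k$ between $k/(2k-1)$ and $(k-1)/(2k-3)$. For curves whose inflection points are all nondegenerate, this is the interval $[3/5,2/3]$. We leave this gap open.
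\end{Remark}

\section{Appendix}
We prove Lemma \ref{Lhit}, in the notation of Section 3 and assuming \eqref{range}. It suffices to show that, for every $y\in G$,
\begin{equation}\label{hit}
\Pp_y\big(\rho(X_s)\le2\text{ for some }s\in[\ell,2\ell]\text{ with }s\le S\big)\le CL^2\,\Pp_y(S\le3\ell)+T^{-1}.
\end{equation}
Indeed, apply \eqref{hit} at the times $j\ell<S$ and sum over $j$. The lemma follows because $\sum_j\Pp(j\ell<S\le(j+3)\ell)\le3$ and $\sum_j\Pp(S>j\ell)\le CT$.

\medskip
\emph{Step 1: the path is close to a Brownian graph.} Put
\[
\Lambda(x)=\Big(\frac{x_1-y_1}w,\frac{y_2-x_2}{w^2}\Big),\qquad K=\Lambda(\R^2\setminus G),\qquad\Gamma_t=\Lambda(X_{w^2t}),\qquad\beta_t=\frac{a_*}wW^1_{w^2t},
\]
where $a_*=(2/|DH(p_*)|)^{1/2}$. We claim that, on an overwhelming event,
\begin{equation}\label{couple}
|\Gamma_t-(\beta_t,t)|\le\tfrac1{10}\qquad\text{whenever }w^2t\le3\ell\wedge S .
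\end{equation}
If $Q_\infty\le L^{-2}$, then \eqref{b} gives $\int_0^{3\ell\wedge S}|b|\le C\kappa r\ell+C(\ell Q_\infty)^{1/2}\le CwL^{-1/2}$. Up to time $3\ell\wedge S$, the martingales $w^{-1}\int(a-a_*)\,dW^1$ and $w^{-2}\int a\,dW^2$ have quadratic variation at most $CLr^2$ and $CL/w^2$. The exponential martingale inequality gives \eqref{couple}.

\medskip
\emph{Step 2: $K$ has no small components.} Let $q\in K$ and $D=q+[-1,1]^2$. We claim that the component of $q$ in $K\cap D$ reaches $\partial D$. Otherwise $q$ has an open neighbourhood $O\subset D$ whose boundary misses $K$. The set $O'=\Lambda^{-1}(O)$ has diameter at most $3w^2\le3T/L$, and $\partial O'\subset G$. Every component of $\R^2\setminus\Omega$ has diameter at least $cT$, so $\bar O'\subset\Omega$. Now $\mathcal L|z|^2\ge0$, and $|z|<r$ on $\partial O'$. The maximum principle gives $O'\subset G$, which contradicts $q\in K$.

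Consider the four parametrized segments
\[
q+(\pm\tfrac12,t),\quad|t|\le2,\qquad\text{and}\qquad q+\big(20(t\mp\tfrac12),t\big),\quad|t\mp\tfrac12|\le\tfrac1{10}.
\]
A continuous curve uniformly within $1/5$ of one of them crosses $D$ and separates $q$, within $D$, from the right, left, top or bottom side respectively. So for one of these segments, call it $\gamma_q$, every such curve meets $K$.

\medskip
\emph{Step 3: comparison of probabilities.} Fix $C_1$ such that $\max_{t\le2L}|\beta_t|\le C_1L$ with probability at least $1-T^{-2}$. Take a maximal $1$-separated subset of
\[
K\cap\big([-C_1L-3,C_1L+3]\times[L-3,2L+3]\big).
\]
It has at most $CL^2$ points $q$. Let $E_q$ be the event that the curve $(\beta_t,t)$ comes within distance $4$ of $q$. By \eqref{couple}, the left side of \eqref{hit} is at most $\sum_q\Pp(E_q)+2T^{-2}$.

Let $F_q=\{|\beta_{q_2-5}-q_1|\le1\}$, and let $f$ be the Gaussian density of $\beta_{q_2-5}$. Since $|q_1|\le C(q_2-5)$, we have $f(x)\le e^{C|x-q_1|}f(q_1)$ for all $x$, and $f(q_1)\le C\,\Pp(F_q)$. Also $\Pp(E_q\mid\beta_{q_2-5}=x)\le Ce^{-c|x-q_1|^2}$. Integrating in $x$ gives $\Pp(E_q)\le C\,\Pp(F_q)$.

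Given $F_q$, the curve $(\beta_t,t)$ follows $\gamma_q$ to within $1/10$ with probability at least $c$. If this happens and \eqref{couple} holds, then $S\le3\ell$. Indeed, otherwise $\Gamma$ would meet $K$ before time $3L$ by Step 2, which is a contradiction. Thus
\[
\Pp(E_q)\le C\,\Pp_y(S\le3\ell)+Ce^{-cL^2}.
\]
Summing over $q$ proves \eqref{hit}.\qed

\end{document}
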